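# Sums of products in finite fields: one square and two substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Iosevich gave one size condition on $A\subseteq\mathbb F_q$ under which $AA+\dots+AA$ contains every nonzero element, and a weaker one under which it contains a positive proportion of the field. We show that both statements, with their exact constants, are special cases of one inequality, which is proved by expanding one square. The proof uses no characters, eigenvalues, incidence theorem or Cauchy–Schwarz inequality. Separately, we show that the exponent $3/4$ for $AA+AA$ cannot be lowered in general finite fields.

## 1. Introduction

Let $F$ be a field with $q$ elements, and let $F^*=F\setminus\{0\}$. For $A\subseteq F$ write $AA=\{ab:a,b\in A\}$. The notation $A^k$ always means the Cartesian power.

**Theorem 1** (Hart–Iosevich [HI, Theorem 1.1]). *Let $d\ge1$, let $A\subseteq F$, and let $D=AA+\dots+AA$, with $d$ summands.*

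*(i) If $|A|>q^{\frac12+\frac1{2d}}$, then $F^*\subseteq D$.*

*(ii) If $C>0$ and $|A|\ge C^{\frac1d}q^{\frac12+\frac1{2(2d-1)}}$, then*
$$|D|\ge q\,\frac{C^{2-1/d}}{C^{2-1/d}+1}.$$

### Earlier proofs

The original proof, and its later version in [HIKR], use two separate character sum estimates: a pointwise bound for (i) and an $L^2$ bound for (ii). Part (i) can also be approached through the point–hyperplane incidence bound, which Haemers [H] and Vinh [V] proved using eigenvalues. Lund and Zhang [LZ] give a recent combinatorial treatment of that bound. For $d=2$, Cilleruelo [C] obtains the threshold in (i), up to a factor $1+o(1)$, from Sidon sets.

The simplest earlier argument I know that covers both parts is due to Murphy and Petridis [MP]. It has the following steps.

1. Count the hyperplanes through one and through two points, to compute the second moment of the number of points of a set on a hyperplane.
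2. Convert this into a variance bound.
3. Use Cauchy–Schwarz to deduce the incidence theorem. Applied to the hyperplanes $x\cdot y=t$, this gives (i).
4. Return to the variance bound and find a good direction by pigeonholing.
5. Expand the variance in that direction and use Cauchy–Schwarz again, to bound the size of a projection from below. This gives (ii).

### What is new

**A shorter proof.** We ask how many affine functions can map a given set into a given set of values $S$. Two observations shorten the argument.

- *Covering needs no argument of its own.* If an affine function has no zero on a set, then all $q-1$ of its nonzero multiples map that set into $F^*$. Hence (i) is the case $S=F^*$ of the same inequality whose case $S=D$ is (ii). This removes step 3.
- *The values can be weighted before squaring.* With a mean-zero weight that is constant on $S$, the sum being squared is known exactly for every function being counted, and all cross terms vanish. This replaces steps 1, 2, 4 and 5 by one displayed line.

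The argument is still a second moment argument, and I do not claim the inequality itself as new. It is the Chebyshev bound for pairwise independent sampling, an idea familiar from Carter–Wegman [CW] and Chor–Goldreich [CG]. It also follows from [MP, Corollary 2], the outcome of step 5. The contribution is the reduction of the whole theorem to this one directly proved inequality. The longer proofs yield further information, such as representation counts and pinned versions, that Theorem 1 does not require.

**Sharpness.** Section 4 constructs sets with $|A|=(\frac12+o(1))q^{3/4}$ and $1\notin AA+AA$. The finite geometry behind the example is classical, but to my knowledge this consequence has not been recorded.

Section 2 is the entire proof of Theorem 1. It depends on no other section and on no cited result.

## 2. The proof

An *affine function* on $F^k$ is a function $h(y)=u\cdot y+c$, with $u\in F^k$ and $c\in F$. There are $q^{k+1}$ of them, including the constants. We allow $k=0$.

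**Lemma.** *Let $Y\subseteq F^k$ and $S\subseteq F$. If $H$ is a set of affine functions, each mapping $Y$ into $S$, then*
$$|H|\,|Y|\,(q-|S|)\le q^{k+1}|S|.$$

*Proof.* Put $s=|S|$. Let $w:F\to\mathbb Z$ equal $q-s$ on $S$ and $-s$ elsewhere. Then $w$ has mean $0$ and mean square $s(q-s)$.

Choose $h(y)=u\cdot y+c$ uniformly among all affine functions. For each fixed $u$, the value $h(y)$ is uniform because $c$ is. For $y'\ne y$, the difference $h(y')-h(y)=u\cdot(y'-y)$ is uniform and depends only on $u$. So $h(y)$ and $h(y')$ are independent and uniform, and $\mathbb E\,[w(h(y))\,w(h(y'))]=0$. Therefore
$$
|Y|\,s(q-s)\;=\;\mathbb E\Big[\Big(\sum_{y\in Y}w(h(y))\Big)^{2}\Big]\;\ge\;\frac{|H|}{q^{k+1}}\,\big(|Y|(q-s)\big)^2,
$$
where the inequality holds because the sum equals $|Y|(q-s)$ for every $h\in H$. If $|Y|(q-s)=0$ there is nothing to prove. Otherwise divide by it. ∎

*Proof of Theorem 1.* Put $n=|A|$.

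(i) Suppose that $t\ne0$ is not in $D$. Then the functions
$$y\mapsto\lambda(x\cdot y-t)\qquad(\lambda\in F^*,\ x\in A^d)$$
map $A^d$ into $F^*$. They are distinct, since the constant term determines $\lambda$ and the linear part then determines $x$. The lemma with $k=d$ gives
$$(q-1)n^d\cdot n^d\le q^{d+1}(q-1),$$
that is, $n\le q^{\frac12+\frac1{2d}}$.

(ii) The functions
$$y\mapsto x\cdot y+c\qquad(x\in A^{d-1},\ c\in AA)$$
map $A^{d-1}$ into $D$. There are $n^{d-1}|AA|\ge n^d$ of them. The lemma with $k=d-1$ gives
$$n^{2d-1}(q-|D|)\le q^d|D|. \tag{1}$$
The hypothesis says that $n^{2d-1}\ge C^{2-1/d}q^d$. Hence $C^{2-1/d}(q-|D|)\le|D|$, which is the claim. ∎

## 3. The geometric versions

Hart and Iosevich deduce Theorem 1 from two theorems on dot product sets $E\cdot E'=\{x\cdot y:x\in E,\ y\in E'\}$, where $E,E'\subseteq F^d$. We did not need these theorems, but the same argument proves them.

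**Covering.** In the proof of (i), let $x$ range over $E$ and $y$ over $E'$. This gives
$$|E|\,|E'|>q^{d+1}\quad\Longrightarrow\quad F^*\subseteq E\cdot E',$$
which contains Theorem 1.4 and the covering statement of Remark 1.3 in [HI].

**Positive proportion.** Suppose that $E$ is nonempty and has at most $M$ points on each line through the origin. Then
$$|E\cdot E|\ge q\,\frac{|E|^2}{|E|^2+Mq^d}. \tag{2}$$
Taking $M=C_{geom}q^{\alpha/d}$ gives Theorem 1.5 of [HI].

The bound (2) is trivial for $E=\{0\}$. Otherwise, form $Y$ by choosing one nonzero point of $E$ from each line through the origin that contains such a point. These lines cover $E$, so $|Y|\ge|E|/M$.

Any two points of $Y$ are linearly independent, so a random *linear* function takes pairwise independent uniform values on $Y$. The proof of the lemma therefore applies with the $q^d$ linear functions in place of the affine ones. Take $H=\{y\mapsto x\cdot y:x\in E\}$ and $S=E\cdot E$. We obtain
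$$\frac{|E|^2}{M}\,(q-|S|)\le q^d|S|,$$
which rearranges to (2).

## 4. Sharpness for two summands

The introductions of [HI] and [HIKR] conjecture that $|A|\ge C_\varepsilon q^{1/2+\varepsilon}$ already implies $F^*\subseteq AA+AA$. The sharpness examples for dot products in [HIKR] concern general subsets of $F^d$ rather than Cartesian powers. The following example concerns $AA+AA$ itself.

**Proposition 2.** *Let $r$ be a prime power, let $q=r^4$, and let $\ell$ be an integer with $1\le\ell\le r^2/2$. There is a set $A\subseteq\mathbb F_q$ with $|A|=(r-1)\ell$ such that $AA+AA$ omits at least $(r-1)(r^2+2-2\ell)$ nonzero elements, including $1$.*

*Proof.* Write $\bar z=z^{r^2}$ for conjugation over $\mathbb F_{r^2}$, and let
$$G=\{z\in\mathbb F_q^*: z\bar z\in\mathbb F_r\}.$$
This is the cyclic subgroup of order $(r-1)(r^2+1)$, and it contains $\mathbb F_r^*$. Fix a surjective homomorphism $\pi:G\to\mathbb Z/(r^2+1)\mathbb Z$ with kernel $\mathbb F_r^*$. We claim that
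$$u,\ v,\ u+v\in G\quad\Longrightarrow\quad\pi(u+v)=\pi(u). \tag{3}$$
This is the classical fact that $G/\mathbb F_r^*$, an elliptic quadric in projective $3$-space over $\mathbb F_r$, has no three collinear points (see Ebert [E]). Here is a direct proof.

After dividing by $u+v$, we may assume $u+v=1$, and we must show that $u\in\mathbb F_r$. Both $u\bar u$ and $(1-u)(1-\bar u)$ lie in $\mathbb F_r$, so $u+\bar u$ does too. Thus $u$ is a root of a quadratic over $\mathbb F_r$, so $u\in\mathbb F_{r^2}$ and $\bar u=u$. It follows that $2u$ and $u^2$ lie in $\mathbb F_r$. For odd $r$, the first of these gives $u\in\mathbb F_r$. For even $r$, the second does, since squaring is injective on $\mathbb F_q$ and permutes $\mathbb F_r$. This proves (3).

Let $A=\pi^{-1}(\{1,\dots,\ell\})$, which has $(r-1)\ell$ elements. By (3), every $t\in G\cap(AA+AA)$ satisfies
$$\pi(t)\in\pi(AA)=\{2,\dots,2\ell\}.$$
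The other $r^2+2-2\ell$ residues include $0=\pi(1)$. Each has $r-1$ preimages in $G$, and none of these lies in $AA+AA$. ∎

Letting $r\to\infty$ gives two consequences.

**Part (i) is sharp for $d=2$, up to a factor $2+o(1)$.** Take $\ell=\lfloor r^2/2\rfloor$. Then $|A|=(\frac12+o(1))q^{3/4}$ and $1\notin AA+AA$. So the conjecture above fails over general finite fields for every $\varepsilon<1/4$. The example says nothing about prime fields.

**The exponent of $C$ in (ii) is sharp for $d=2$.** Take $\ell=\lfloor r^2/4\rfloor$. Then $|A|=(\frac14+o(1))q^{3/4}$, and $AA+AA$ omits at least $(\frac12+o(1))q^{3/4}$ elements. This matches, up to a constant, the upper bound $q^3/|A|^3=(64+o(1))q^{3/4}$ given by (1).

For this set, the hypothesis of (ii) holds with $C=|A|^2q^{-4/3}$, which has order $q^{1/6}$. Replacing $C^{3/2}$ in the conclusion by $C^\beta$ would allow only $O(q^{1-\beta/6})$ omitted elements, which is false for $\beta>3/2$.

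This also resolves a discrepancy in the arXiv version of [HI]. Its abstract and its displayed case $d=2$ have $C^2$ where its Theorem 1.1 has $C^{2-1/d}$. The version with $C^2$ is false. The correct statement is that of Theorem 1.1, which is repeated in [HIKR] and proved above.
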